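\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\coloneqq}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The number of colourings in Spencer's discrepancy theorem}
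\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the leading exponential order of the least possible proportion of sign vectors with discrepancy at most $K\sqrt n$ in Spencer's theorem, for large $K$. Hadamard matrices attain it. The result follows from a two-sided comparison between the Gaussian measure and the uniform measure on the discrete cube, valid for exponentially small probabilities and arbitrary matrices with bounded entries.
\end{abstract}

\section{Introduction}

Spencer's theorem \cite{Spe} states that every $n\times n$ matrix $M$ with entries in $[-1,1]$ admits a colouring $x\in\{-1,1\}^n$ with $\|Mx\|_\infty\le 6\sqrt n$. For a typical colouring this norm can be of order $\sqrt{n\log n}$, so the theorem concerns the far left tail of its distribution. Spencer also showed that there are exponentially many colourings of discrepancy $O(\sqrt n)$, and that for suitable matrices they form an exponentially small fraction of the cube. This leaves the problem of finding the exponential rate. For the Walsh--Hadamard matrix, it is the problem of counting the Boolean functions of high nonlinearity.

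Let $\ep$ be uniform on $\{-1,1\}^n$ and let $g$ be an independent standard Gaussian vector in $\R^n$. For $M\in[-1,1]^{m\times n}$ and $K>0$, set
\[
p(M,K)\de\p\big(\|M\ep\|_\infty\le K\sqrt n\big),\qquad I(K)\de-\log\p(|g_1|\le K).
\]
Thus $I(K)\sim\sqrt{2/\pi}\,K^{-1}\e^{-K^2/2}$ as $K\to\infty$. The Gaussian version of the problem is solved by \v Sid\'ak's inequality \cite{Sid}: for all $v_j\in\R^n$ and $K_j\ge0$,
\begin{equation}\label{sidak}
\p\big(|\ip g{v_j}|\le K_j\text{ for all }j\le m\big)\ge\prod_{j\le m}\p\big(|\ip g{v_j}|\le K_j\big).
\end{equation}
It gives $\p(\|Mg\|_\infty\le K\sqrt n)\ge \e^{-mI(K)}$, with equality for orthogonal rows of signs. On the cube \eqref{sidak} is false, as the vectors $(1,1)$ and $(1,-1)$ with thresholds $1$ show.

Gaussian measure has been used in discrepancy theory since the work of Gluskin \cite{Glu} and Giannopoulos \cite{Gia}. The passage to the cube in these arguments costs a constant factor in $K$, which changes $I(K)$ by a power. More recently, Cai, Chen, Shu, Wang and Zou \cite{CCSWZ} sampled colourings of discrepancy $O(\sqrt n)$ with min-entropy linear in $n$. Akbas and Sra \cite{AS} proved a small-ball inequality for signed sums of symmetric matrices, whose diagonal case gives $p(M,K)\ge\exp(-Cm/K^2)$ for large $K$. Central limit theorems for polytopes \cite{HKM,CCK} lose no factor in $K$, but their errors are additive and much larger than the probabilities considered here. For random $M$, the Gaussian value is the first moment in the symmetric binary perceptron \cite{APZ}. To our knowledge, the leading order of $\log p(M,K)$ for large fixed $K$ was not known, either in the worst case or for Hadamard matrices.

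We prove that the Gaussian answer
\[
\min_{M\in[-1,1]^{m\times n}}p(M,K)=\exp\big(-(1+o(1))\,mI(K)\big)
\]
holds when $1\ll mI(K)\ll n$, under a mild restriction on $K$. This covers square matrices with $K$ large, and also any fixed $K>0$ with $m/n$ small.

\subsection{Results}

Throughout, $\delta_0>0$ is a sufficiently small absolute constant, and $C$ denotes absolute constants that may change from line to line. In the first two theorems we assume that
\begin{equation}\label{range}
\delta\de\frac{mI(K)}{n}\in\Big[\frac1n,\delta_0\Big]\qquad\text{and}\qquad \delta^{1/50}\le K\le\delta^{-1/50}.
\end{equation}
For $m=n$, this only requires that $K$ exceed an absolute constant and that $nI(K)\ge1$. We begin with the lower bound, which holds for every matrix.

\begin{thm}\label{lower}
Assume \eqref{range}. For every $M\in[-1,1]^{m\times n}$,
\[
p(M,K)\ge\exp\big(-(1+\delta^{1/50})\,mI(K)-2\big).
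\]
\end{thm}

\noindent The upper bound matches it.

\begin{thm}\label{upper}
Assume \eqref{range}. There exists $M\in\{-1,1\}^{m\times n}$ such that
\[
p(M,K)\le\exp\big(-(1-\delta^{1/50})\,mI(K)+3\big).
\]
Moreover, this bound holds for every $M\in\{-1,1\}^{m\times n}$ with orthogonal rows.
\end{thm}

Both theorems come from a comparison principle. Given $v_1,\dots,v_m\in\R^n$ with $\|v_j\|_\infty\le n^{-1/2}$ and thresholds $K_1,\dots,K_m\ge0$, define for $r\ge0$
\begin{equation}\label{polytope}
\cP(r)\de\big\{x\in\R^n:\ |\ip x{v_j}|\le K_j+r\text{ for all }j\le m\big\}.
\end{equation}
No assumption is made on the correlations between the $v_j$.

\begin{thm}\label{main}
Let $1/n\le\delta\le\delta_0$ and $\eta\de\delta^{1/20}$, and suppose that $m\le n\e^{1/\eta}$. Let $(\xi,\xi')$ be either $(g,\ep)$ or $(\ep,g)$. If $\p(\xi\in\cP(0))\ge\e^{-\delta n}$, then
\[
\p\big(\xi'\in\cP(\eta)\big)\ge\exp\big(-(1+\eta)\delta n-2\big).
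\]
\end{thm}

We record two consequences. The nonlinearity of a Boolean function of $d$ variables is its Hamming distance to the affine functions. Its typical value is $2^{d-1}-K2^{d/2-1}$ with $K\sim\sqrt{2d\log2}$, see \cite{Rod,Sch}, and \cite{LS} for tail estimates. We obtain the large deviations above this value, all the way to bounded $K$.

\begin{cor}\label{boolean}
If $K$ is larger than an absolute constant and $2^dI(K)\ge1$, the proportion of Boolean functions of $d$ variables with nonlinearity at least $2^{d-1}-K2^{d/2-1}$ is
\[
\exp\Big(-\big(1+O(\e^{-K^2/100})\big)\,2^dI(K)+O(1)\Big).
\]
\end{cor}

\noindent The Gaussian correlation inequality also passes to the cube, to leading order.

\begin{cor}\label{gci}
Let $\delta_1,\delta_2\ge1/n$ satisfy $\delta\de\delta_1+\delta_2\le\delta_0$, and put $r\de\delta^{1/25}$. Let $\cP,\cQ$ be of the form \eqref{polytope}, with at most $n\e^{1/r}$ constraints in total. If $\p(\ep\in\cP(0))\ge\e^{-\delta_1n}$ and $\p(\ep\in\cQ(0))\ge\e^{-\delta_2n}$, then
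\[
\p\big(\ep\in\cP(r)\cap\cQ(r)\big)\ge\exp\big(-(1+r)(\delta_1+\delta_2)n-7\big).
\]
\end{cor}

\noindent Two remarks describe the limits of these statements.

\begin{rem}
For fixed $\delta$, we determine the rate only up to a relative error $\delta^{1/50}$. Some smallness of $\delta$ is necessary. If $M$ is a Hadamard matrix and $K<1$, Parseval's identity gives $p(M,K)=0$, whereas the Gaussian probability is $\e^{-nI(K)}$.
\end{rem}

\begin{rem}
Theorem \ref{main} needs a bound on $m$. Taking all the vectors of $\{\pm n^{-1/2}\}^n$ with $K_j=0.9\sqrt n$ gives $\cP(0)=\{\|x\|_1\le0.9n\}$. Its Gaussian measure tends to $1$, but $\cP(1)$ contains no sign vector for large $n$. We have not optimised any of the exponents.
\end{rem}

\section{The number of colourings: proof of Theorems \ref{lower} and \ref{upper}}

In this section we assume Theorem \ref{main}, and we decrease $\delta_0$ when needed. The usual Gaussian tail estimates give $|I'(K)|\le C(K+K^{-1})I(K)$ and $1/I(K)\le C\e^{K^2}$ for all $K>0$. Put $h\de(2\delta)^{1/20}$. Under \eqref{range}, it follows that
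\begin{equation}\label{regular}
I(K\pm h)=\big(1+O(\delta^{3/100})\big)I(K),\qquad \frac mn\le\frac1{I(K)}\le C\exp(\delta^{-1/25})\le\e^{1/h}.
\end{equation}
We take for $v_j$ the rows of $M/\sqrt n$. They have Euclidean norm $|v_j|\le1$.

\subsection{Lower bound}

Choose $K_j=K-h$ and let $\delta'\de mI(K-h)/n$, which lies in $[\delta,2\delta]$. By \eqref{sidak}, $\p(g\in\cP(0))\ge\e^{-\delta'n}$. Theorem \ref{main} applies with parameter $\delta'$, and $(\delta')^{1/20}\le h$. Therefore
\[
p(M,K)\ge\exp\big(-(1+h)\,mI(K-h)-2\big).
\]
Theorem \ref{lower} follows from \eqref{regular}.\qed

\subsection{Upper bound}

Suppose first that the rows of $M\in\{-1,1\}^{m\times n}$ are orthogonal, so that the $\ip g{v_j}$ are independent standard Gaussians. Write $p(M,K)=\e^{-b}$. We may assume that $b\le\delta n$. Apply Theorem \ref{main} from the cube to Gaussian space, with $K_j=K$ and parameter $\max(b,1)/n\le\delta$. This gives
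\[
mI(K+h)\le(1+h)(b+1)+2,
\]
and \eqref{regular} yields $b\ge(1-\delta^{1/50})mI(K)-3$.

For general $m$, let $M$ have independent uniform signs as entries, and let $U\de n^{-1/2}\sum_i\ep_i$. Then $\E\,p(M,K)=\p(|U|\le K)^m$. For $K\le1$, the Berry--Esseen theorem gives
\[
\p(|U|\le K)=\big(1+O(K^{-1}n^{-1/2})\big)\p(|g_1|\le K).
\]
For $1\le K\le n^{1/50}$, Cram\'er's moderate deviation theorem \cite[Chapter VIII]{Pet} gives
\[
\p(|U|>K)=\big(1+O(K^3n^{-1/2})\big)\p(|g_1|>K).
\]
Since $1/n\le\delta$, these two cases cover \eqref{range}, and in both $-\log\p(|U|\le K)=(1+O(\delta^{2/5}))I(K)$. Some $M$ has $p(M,K)$ at most its expectation, which proves Theorem \ref{upper}.\qed

\subsection{Proof of the corollaries}

Let $n=2^d$ and let $M$ be the Walsh--Hadamard matrix. If $x=(-1)^f$, the nonlinearity of $f$ is $(n-\|Mx\|_\infty)/2$. Corollary \ref{boolean} is therefore the case $m=n$ of Theorems \ref{lower} and \ref{upper}, where $\delta=I(K)\le\e^{-K^2/2}$.

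For Corollary \ref{gci}, let $\eta=\delta^{1/20}$. Royen's theorem \cite{Roy} states that $\p(g\in B\cap B')\ge\p(g\in B)\p(g\in B')$ for closed symmetric convex sets $B,B'$. Together with Theorem \ref{main}, applied to $\cP$ and to $\cQ$, it gives
\[
\p\big(g\in\cP(\eta)\cap\cQ(\eta)\big)\ge\e^{-\delta'n},\qquad \delta'\de(1+\eta)\delta+4/n\le4\delta.
\]
Now apply Theorem \ref{main} to this intersection, with parameter $\delta'$. For small $\delta$ we have $\eta+(4\delta)^{1/20}\le r$ and $(1+(4\delta)^{1/20})\delta'n+2\le(1+r)\delta n+7$, as required.\qed

\section{Comparison of the two measures: proof of Theorem \ref{main}}

\subsection{Heuristics}

We replace the indicator of $\cP(0)$ by $\e^{-V}$, with $V$ smooth, even and convex, and we interpolate between $g$ and $\ep$. This is the Lindeberg method with a soft maximum, as in \cite{Cha,CH,CCK}. Here, however, the influence $\partial_iV$ of a single coordinate does not tend to $0$ with $n$. Ignoring small powers of $\delta$, the quantity to be computed and $|\nabla V|^2$ are both of order $\delta n$. If the gradient is evenly spread, the third order error is about $\delta^{3/2}n$, which is negligible. If it is carried by $\delta n$ coordinates, the error is as large as the answer.

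We exclude the second scenario by shifting the measure. If a few coordinates of the gradient were large, a sparse random shift would occasionally move them downhill, and this would increase the partition function substantially. In Gaussian space, Anderson's inequality \cite{And} says that no shift can increase it. We show that on the cube a shift can increase its logarithm by at most about $\delta^2n$. The outcome is the following statement, proved in Subsection \ref{smoothsec}.

\begin{prop}\label{smooth}
Let $0<\kappa\le1/3$ and $L>0$. Let $V\in C^3(\R^n)$ be even and convex, and suppose that everywhere
\[
\nabla^2V\preceq L\,\mathrm{Id},\qquad \partial_i^2V\le\kappa,\qquad|\partial_i^3V|\le\kappa^{3/2}\qquad(1\le i\le n).
\]
Then
\[
\big|\log\E\e^{-V(\ep)}-\log\E\e^{-V(g)}\big|\le Cn\Big(\big(\kappa\log(1/\kappa)\big)^{3/2}+L\kappa^2\Big).
\]
\end{prop}

To return to hard constraints, we take half differences of vectors that violate the constraints in the same way. This is the pigeonhole idea of Beck \cite{Bec} and Spencer \cite{Spe}. To avoid losing entropy in that step, we use the displacement convexity of entropy on the cube. The same tool gives the shift inequality.

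We write $H$ for Shannon entropy in natural units. For a random $X\in\{-1,1\}^n$, we write $D(X)\de n\log2-H(X)\ge0$ for its entropy relative to the uniform law. For $T\subset\{1,\dots,n\}$, the vector $\ep_T$ equals $\ep$ on $T$ and $0$ elsewhere.

\begin{lem}\label{midpoint}
Any two laws on $\{-1,1\}^n$ have a coupling $(X,\tilde X)$ with the following property. Let $T\de\{i:X_i\ne\tilde X_i\}$ and $X^*\de\frac12(X+\tilde X)+\ep_T$, where $\ep$ is independent of $(X,\tilde X)$. Then
\[
D(X^*)+\frac{(\E|T|)^2}{2n}\le\frac{D(X)+D(\tilde X)}2.
\]
\end{lem}

\noindent Inequalities of this form are due to Ollivier and Villani \cite{OV} and to Gozlan, Roberto, Samson and Tetali \cite{GRST}, and the sequential coupling is the one used by Marton \cite{Mar}. A proof is given in the Appendix.

\subsection{From the polytope to a smooth potential}\label{softsec}

We work under the assumptions of Theorem \ref{main} and set
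\[
\tau\de\eta/4,\qquad A\de\delta^{-1/8},\qquad\theta\de3\delta n\ge3.
\]
Since $A\tau=\delta^{-3/40}/4$ and $\log(m/n)\le\delta^{-1/20}$, we have
\begin{equation}\label{negligible}
m\e^{-A\tau/2}\le\delta^3n.
\end{equation}
Put $v_{-j}\de-v_j$, $K_{-j}\de K_j$ and $J\de\{\pm1,\dots,\pm m\}$. Define
\begin{gather*}
S(x)\de\sum_{j\in J}\e^{A(\ip x{v_j}-K_j-\tau)},\qquad F(x)\de\theta\log\Big(1+\frac{S(x)}\theta\Big),\\
V(x)\de-\log\E\e^{-F(x+g/A)}.
\end{gather*}
The function $F/\theta$ is the logarithm of a sum of exponentials of affine functions. So $F$ is convex, and it is even. Moreover $\partial_i^kF(x)$ is $\theta A^k$ times the $k$-th cumulant of a random variable whose values are $0$ and the $i$-th coordinates of the $v_j$. These are bounded by $n^{-1/2}$. With $\kappa_0\de\theta A^2/n=3\delta^{3/4}$, we get
\[
\partial_i^2F\le\kappa_0,\qquad|\partial_i^3F|\le2\theta A^3n^{-3/2}\le2\kappa_0^{3/2}.
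\]
By Lemma \ref{smoothing}, $V$ satisfies the assumptions of Proposition \ref{smooth} with $\kappa=C\delta^{3/4}$ and $L=A^2=\delta^{-1/4}$. Hence
\begin{equation}\label{transfer}
\big|\log\E\e^{-V(\xi)}-\log\E\e^{-V(\xi')}\big|\le Cn\big(\delta^{9/8}\log^{3/2}(1/\delta)+\delta^{5/4}\big)\le\delta^{11/10}n.
\end{equation}
We use this to find a large set whose half differences satisfy all the constraints.

\begin{lem}\label{class}
There is a convex Borel set $\cA\subset\R^n$ such that $\frac12(\cA-\cA)\subset\cP(2\tau)$ and
\[
\p(\xi'\in\cA)\ge\e^{-D_0},\qquad\text{where }D_0\de(1+3\delta^{1/10})\delta n+\log2\le2\delta n.
\]
\end{lem}

\begin{proof}
For $x\in\cP(0)$, Jensen's inequality, the bound $F\le S$ and \eqref{negligible} give
\[
V(x)\le\E S(x+g/A)\le2m\e^{-A\tau+1/2}\le\delta^2n.
\]
Thus $\E\e^{-V(\xi)}\ge\e^{-\delta n-\delta^2n}$, and by \eqref{transfer},
\[
\E\e^{-V(\xi')}\ge\alpha\de\exp\big(-(1+2\delta^{1/10})\delta n\big).
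\]
Since $\e^{-V}$ is an average of translates of $\e^{-F}$, there is $z\in\R^n$ with $\E\e^{-F(\xi'+z)}\ge\alpha$. Distinguishing the cases $S\le\theta$ and $S>\theta$, we have $\e^{-F}\le\e^{-S/2}+2^{-\theta}$. Also $2^{-\theta}\le\alpha/2$, because $\delta n\ge1$. It follows that $\E\e^{-S(\xi'+z)/2}\ge\alpha/2$.

For $j\in J$, record the violation of the $j$-th constraint by the nonnegative integer
\[
k_j(x)\de\Big\lfloor\tau^{-1}\big(\ip{x+z}{v_j}-K_j-\tau\big)_+\Big\rfloor.
\]
Then $S(x+z)\ge A\tau\sum_jk_j(x)$. Summing over the possible values $\mathbf k$ of the vector $k(\xi')$,
\[
\frac\alpha2\le\sum_{\mathbf k}\e^{-A\tau\|\mathbf k\|_1/2}\,\p\big(k(\xi')=\mathbf k\big)\le\big(1-\e^{-A\tau/2}\big)^{-2m}\max_{\mathbf k}\p\big(k(\xi')=\mathbf k\big).
\]
The prefactor is at most $\e^{\delta^2n}$ by \eqref{negligible}. Let $\cA\de\{x:k(x)=\mathbf k\}$ for a maximising $\mathbf k$. This is a finite intersection of half-spaces, and it has the required probability.

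Let $x,x'\in\cA$ and $1\le j\le m$. If $\mathbf k_j=\mathbf k_{-j}=0$, both $\ip{x+z}{v_j}$ and $\ip{x'+z}{v_j}$ have modulus at most $K_j+2\tau$. Otherwise they lie in a common interval of length $\tau$. In either case $\frac12|\ip{x-x'}{v_j}|\le K_j+2\tau$.
\end{proof}

When $\xi'=g$, this already proves Theorem \ref{main}. Indeed, the Gaussian measure is symmetric and log-concave, so
\[
\p\big(g\in\cP(2\tau)\big)\ge\p\big(g\in\tfrac12\cA+\tfrac12(-\cA)\big)\ge\p(g\in\cA)\ge\e^{-D_0}.
\]

\subsection{Back to the cube}

When $\xi'=\ep$, the half differences have zero coordinates that must be filled in. Random signs preserve the entropy but may violate a few constraints. The next lemma repairs them by changing very few signs. We use Spencer's theorem \cite{Spe} in the following form: for $1\le r\le m'$, every $B\in[-1,1]^{m'\times r}$ admits $y\in\{-1,1\}^r$ with
\begin{equation}\label{spencer}
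\|By\|_\infty\le C\sqrt{r\log(2m'/r)}.
\end{equation}
Vectors in $\{-1,1\}^T$ are extended by $0$ outside $T$.

\begin{lem}\label{repair}
Let $T\subset\{1,\dots,n\}$ be a fixed set with $|T|\le\delta^{1/4}n$. One can couple $\ep_T$ with a random $\hat\ep\in\{-1,1\}^T$ so that
\[
\max_j|\ip{\hat\ep}{v_j}|\le2\tau\quad\text{a.s.},\qquad\E\,\big|\{i\in T:\hat\ep_i\ne\ep_i\}\big|\le\delta^2n.
\]
\end{lem}

\begin{proof}
We may assume $T\neq\emptyset$. Note that $\delta^{1/4}=\eta^5$. Let $q_j$ be the integer nearest to $\ip{\ep_T}{v_j}/\tau$, with ties rounded up, and let $q\de(q_1,\dots,q_m)$. Hoeffding's inequality gives, for integers $k\ge1$,
\[
\p(|q_j|\ge k)\le2\exp\Big(-\frac{k^2\tau^2}{8\eta^5}\Big)=2\exp\Big(-\frac{k^2}{128\eta^3}\Big).
\]
Comparing the law of $q_j$ with the law proportional to $\e^{-|k|/\eta^2}$, we obtain
\[
H(q_j)\le\eta^{-2}\,\E|q_j|+\log\sum_{k\in\mathbb Z}\e^{-|k|/\eta^2}\le4\e^{-1/\eta^2}.
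\]
Since $m\le n\e^{1/\eta}$, subadditivity of entropy yields $H(q)\le\delta^4n/2$.

Conditionally on $q$, apply Lemma \ref{midpoint} on $\{-1,1\}^T$ to the law of $\ep_T$ and to its image under $x\mapsto-x$. This couples $\ep_T$ with a vector $\tilde\ep$ such that $-\tilde\ep$ has the same value of $q$. Both conditional laws have the same relative entropy, whose average over $q$ is $H(q)$. By the lemma and Jensen's inequality, the set $T'$ where $\ep_T$ and $\tilde\ep$ differ satisfies
\[
\E|T'|\le\sqrt{2nH(q)}\le\delta^2n.
\]
The vector $\frac12(\ep_T+\tilde\ep)$ vanishes on $T'$ and agrees with $\ep_T$ elsewhere. Its scalar products with the $v_j$ are at most $\tau/2$ in modulus.

Finally, apply \eqref{spencer} to the restrictions of the vectors $\sqrt n\,v_j$ to $T'$, adding zero rows so that $m'=\max(m,n)$. As $|T'|\le\eta^5n$, we find $y\in\{-1,1\}^{T'}$ with
\[
\max_j|\ip y{v_j}|\le C\sqrt{\eta^5\big(\eta^{-1}+\log(2\eta^{-5})\big)}\le C\eta^2\le\tau.
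\]
The vector $\hat\ep\de\frac12(\ep_T+\tilde\ep)+y$ has the stated properties.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\xi'=\ep$ and let $\cA$ be given by Lemma \ref{class}. Apply Lemma \ref{midpoint} to the uniform laws on $\cA\cap\{-1,1\}^n$ and on its negative. Then
\[
Y\de\tfrac12(X+\tilde X)\in\cP(2\tau),\qquad D(X^*)\le D_0,\qquad\E|T|\le\sqrt{2nD_0}\le2\sqrt\delta\,n.
\]
Conditionally on $(X,\tilde X)$, set $\hat X\de Y+\hat\ep$ if $|T|\le\delta^{1/4}n$, with $\hat\ep$ from Lemma \ref{repair}. Otherwise set $\hat X\de X^*$. Since $4\tau=\eta$, Markov's inequality gives
\[
\p\big(\hat X\in\cP(\eta)\big)\ge1-2\delta^{1/4}.
\]
The set of coordinates where $\hat X$ and $X^*$ differ has expected size at most $\delta^2n$. By subadditivity and concavity, its entropy is at most $n\delta^2\log(\e/\delta^2)\le\delta^{3/2}n$. This set and $\hat X$ determine $X^*$, so $D(\hat X)\le D_0+\delta^{3/2}n$.

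For every nonempty $G\subset\{-1,1\}^n$, conditioning on whether $\hat X\in G$ shows that
\[
D(\hat X)\ge\p(\hat X\in G)\log\frac1{\p(\ep\in G)}-\log2.
\]
Taking $G=\cP(\eta)\cap\{-1,1\}^n$, we conclude that
\[
\log\frac1{\p(\ep\in\cP(\eta))}\le\frac{D_0+\delta^{3/2}n+\log2}{1-2\delta^{1/4}}\le(1+\eta)\delta n+2.\qedhere
\]
\end{proof}

\subsection{The smooth comparison}\label{smoothsec}

It remains to prove Proposition \ref{smooth}. In this subsection $V$ is any function satisfying its assumptions. For $t\in[0,1]$, let
\[
\xi_t\de\sqrt t\,\ep+\sqrt{1-t}\,g,\qquad Z_t\de\E\e^{-V(\xi_t)},\qquad\E_t[f]\de Z_t^{-1}\,\E\big[f(\xi_t)\e^{-V(\xi_t)}\big].
\]
We use two standard facts. The first is the Gibbs variational principle: for probability measures $\nu,\nu'$ and $f$ bounded above,
\begin{equation}\label{gibbs}
\log\int\e^f\,\mathrm d\nu\ge\int f\,\mathrm d\nu'-\mathrm{KL}(\nu'\,|\,\nu),
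\end{equation}
with equality when $\mathrm d\nu'\propto\e^f\mathrm d\nu$. The second follows from Taylor's formula, applied to one coordinate at a time. If $\partial_i^2\Phi\le\kappa$ for all $i$, and $\zeta$ is a bounded random vector with independent coordinates, then
\begin{equation}\label{rounding}
\E\Phi(\zeta)\le\Phi(\E\zeta)+\frac\kappa2\sum_i\Var\zeta_i.
\end{equation}
We start with the substitute for Anderson's inequality.

\begin{lem}\label{shift}
For all $t\in(0,1)$ and $z\in\R^n$,
\[
\E\e^{-V(\xi_t+z)}\le\e^{\kappa^2n/8}Z_t.
\]
\end{lem}

\begin{proof}
Let $\Phi(y)\de-\log\E\e^{-V(y+\sqrt{1-t}\,g)}$. By Lemma \ref{smoothing}, $\Phi$ is even and convex, and $\partial_i^2\Phi\le\kappa$. Let $X$ have the law on $\{-1,1\}^n$ proportional to $\e^{-\Phi(\sqrt t\,x+z)}$, let $\tilde X$ have the law of $-X$, and couple them by Lemma \ref{midpoint}. The equality case of \eqref{gibbs}, evenness and convexity give
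\begin{align*}
\log\E\e^{-V(\xi_t+z)}&=-\tfrac12\,\E\big[\Phi(\sqrt t\,X+z)+\Phi(\sqrt t\,\tilde X-z)\big]-D(X)\\
&\le-\E\Phi(\sqrt t\,Y)-D(X),
\end{align*}
where $Y\de\frac12(X+\tilde X)$. On the other hand, use \eqref{gibbs} with the law of $X^*$, then \eqref{rounding} conditionally on $(X,\tilde X)$, and Lemma \ref{midpoint}:
\[
\log Z_t\ge-\E\Phi(\sqrt t\,X^*)-D(X^*)\ge-\E\Phi(\sqrt t\,Y)-\frac\kappa2\,\E|T|-D(X)+\frac{(\E|T|)^2}{2n}.
\]
The result follows because $\kappa r/2-r^2/(2n)\le\kappa^2n/8$ for all $r$.
\end{proof}

We now average this inequality over a sparse random shift. Set
\[
\ell\de2\log(1/\kappa),\qquad\lambda\de6\sqrt{\kappa\ell}.
\]

\begin{lem}\label{deloc}
For all $t\in(0,1)$,
\[
\E_t\Big[\sum_i(\partial_iV)^2\,\ind_{\{|\partial_iV|>\lambda\}}\Big]\le13L\kappa^2n.
\]
\end{lem}

\begin{proof}
Let $s\de\sqrt{\ell/\kappa}$. Let $\nu$ be the product law on $(s\mathbb Z)^n$ whose marginals give mass $\frac{1-\kappa^2}{1+\kappa^2}\e^{-\ell|k|}$ to the point $ks$. Then
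\begin{equation}\label{cost}
-\log\nu(\{z\})\le\frac\ell s\|z\|_1+3\kappa^2n,\qquad z\in(s\mathbb Z)^n.
\end{equation}
Fix $x\in\R^n$ and define $u\in\R^n$ by
\[
u_i\de-L^{-1}\partial_iV(x)\,\ind_{\{|\partial_iV(x)|>\lambda\}}.
\]
Round each $u_i$ independently to one of the two adjacent points of $s\mathbb Z$, without bias, and call the resulting vector $\zeta$. Then $\E\zeta_i=u_i$, $\E|\zeta_i|=|u_i|$ and $\Var\zeta_i\le s|u_i|$. Since $\ip{\nabla V(x)}u=-L|u|^2$, the Hessian bound and \eqref{rounding} give
\[
\E V(x+\zeta)\le V(x)-\frac L2|u|^2+\frac{\kappa s}2\|u\|_1.
\]
By \eqref{cost}, the law of $\zeta$ has entropy at most $\ell\|u\|_1/s+3\kappa^2n$ relative to $\nu$. Also $\|u\|_1\le L|u|^2/\lambda$, because every nonzero $|u_i|$ exceeds $\lambda/L$. Hence \eqref{gibbs} yields
\[
\log\int\e^{V(x)-V(x+z)}\,\nu(\mathrm dz)\ge\frac L2|u|^2-\frac32\sqrt{\kappa\ell}\,\|u\|_1-3\kappa^2n\ge\frac L4|u|^2-3\kappa^2n.
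\]
Now integrate in $x$ with respect to $\E_t$. By Jensen's inequality and Lemma \ref{shift}, the integral of the left side is at most
\[
\log\int Z_t^{-1}\,\E\e^{-V(\xi_t+z)}\,\nu(\mathrm dz)\le\kappa^2n/8.
\]
Thus $\E_t[L^2|u|^2]\le4L(3+\frac18)\kappa^2n$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
Let $W\de\e^{-V}$. Since $V\ge V(0)$ and $\nabla^2V$ is bounded, $Z_t$ is continuous on $[0,1]$, and we may differentiate under the expectation on $(0,1)$:
\[
Z_t'=\frac12\sum_i\E\Big[\partial_iW(\xi_t)\Big(\frac{\ep_i}{\sqrt t}-\frac{g_i}{\sqrt{1-t}}\Big)\Big].
\]
Fix $i$, let $e_i$ be the $i$-th basis vector, and put $y\de\xi_t-\sqrt t\,\ep_ie_i$, which is independent of $\ep_i$. Define $w_i(r)\de W(y+re_i)$ for $|r|\le\sqrt t$. Averaging over $\ep_i$, and integrating by parts in $g_i$, we find
\[
\E\Big[\partial_iW(\xi_t)\frac{\ep_i}{\sqrt t}\Big]=\E\,\frac1{2\sqrt t}\int_{-\sqrt t}^{\sqrt t}w_i''(r)\,\mathrm dr,\qquad
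\E\Big[\partial_iW(\xi_t)\frac{g_i}{\sqrt{1-t}}\Big]=\E\,\frac{w_i''(\sqrt t)+w_i''(-\sqrt t)}2.
\]
Therefore $|Z_t'|\le\frac12\sum_i\E\osc w_i''$, where $\osc$ is the oscillation over $[-\sqrt t,\sqrt t]$.

Let $x$ be an endpoint $y\pm\sqrt t\,e_i$ at which $W$ is the larger, and let $a\de|\partial_iV(x)|$. The segment has length at most $2$, and $0\le\partial_i^2V\le\kappa$. So on the whole segment,
\[
|\partial_iV|\le a+2\kappa,\qquad W\le\e^{\kappa/2}W(x)\le2W(x).
\]
Note that $2\kappa\le\lambda$ and $\kappa\le\lambda^2$, and that
\[
\partial_i^2W=\big((\partial_iV)^2-\partial_i^2V\big)W,\qquad\partial_i^3W=\big(-(\partial_iV)^3+3\,\partial_iV\,\partial_i^2V-\partial_i^3V\big)W.
\]
If $a>\lambda$, the first formula gives $\osc w_i''\le Ca^2W(x)$. If $a\le\lambda$, the second gives $\osc w_i''\le C\lambda^3W(x)$. Given $y$, the point $\xi_t$ equals $x$ with probability $1/2$. Consequently
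\[
\E\osc w_i''\le CZ_t\Big(\lambda^3+\E_t\big[(\partial_iV)^2\,\ind_{\{|\partial_iV|>\lambda\}}\big]\Big).
\]
Summing over $i$ and using Lemma \ref{deloc}, we obtain $|(\log Z_t)'|\le Cn(\lambda^3+L\kappa^2)$. Integrating over $t\in(0,1)$ completes the proof.
\end{proof}

\appendix
\section{Appendix}

We first prove the entropy inequality for midpoints.

\begin{proof}[Proof of Lemma \ref{midpoint}]
Let $U_1,\dots,U_n$ be independent and uniform on $[-1,1]$, and independent of $\ep$. We build $X$ and $\tilde X$ one coordinate at a time. Let $b_i$ be the conditional mean of the $i$-th coordinate under the first law, given that the earlier ones are $X_1,\dots,X_{i-1}$. Set $X_i=1$ if $U_i\le b_i$, and $X_i=-1$ otherwise. Define $\tilde b_i$ and $\tilde X_i$ from the second law in the same way, with the same $U_i$.

Put $d_i\de|b_i-\tilde b_i|/2$. Given $(U_k,\ep_k)_{k<i}$, the event $\{i\in T\}$ has probability $d_i$, and $X_i^*$ has mean $(b_i+\tilde b_i)/2$. A sign with mean $b$ has relative entropy
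\[
\phi(b)\de\tfrac{1+b}2\log(1+b)+\tfrac{1-b}2\log(1-b),
\]
and $\phi''\ge1$. By the chain rule, $D(X)=\sum_i\E\phi(b_i)$, and likewise for $\tilde X$. The chain rule and Jensen's inequality also give
\[
D(X^*)\le\sum_i\E\,\phi\Big(\frac{b_i+\tilde b_i}2\Big)\le\frac{D(X)+D(\tilde X)}2-\frac12\sum_i\E d_i^2.
\]
By the Cauchy--Schwarz inequality, $\sum_i\E d_i^2\ge(\E|T|)^2/n$.
\end{proof}

The last lemma shows that Gaussian smoothing bounds the full Hessian of a convex potential while keeping its coordinate derivatives small. It is the reason why no bound on the operator norm of $M$ is needed.

\begin{lem}\label{smoothing}
Let $F\in C^3(\R^n)$ be even and convex, with $\partial_i^2F\le\kappa$ and $|\partial_i^3F|\le2\kappa^{3/2}$ for all $i$. For $\sigma>0$, the function $F_\sigma(x)\de-\log\E\e^{-F(x+\sigma g)}$ is smooth, even and convex, and
\[
\nabla^2F_\sigma\preceq\sigma^{-2}\,\mathrm{Id},\qquad\partial_i^2F_\sigma\le\kappa,\qquad|\partial_i^3F_\sigma|\le C\kappa^{3/2}.
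\]
\end{lem}

\begin{proof}
The function $\e^{-F}$ is bounded and even, so $F_\sigma$ is smooth and even. It is convex because a convolution of log-concave functions is log-concave \cite{Pre}. Up to an additive constant,
\[
\frac{|x|^2}{2\sigma^2}-F_\sigma(x)=\log\int\exp\Big(\frac{\ip xy}{\sigma^2}-\frac{|y|^2}{2\sigma^2}-F(y)\Big)\mathrm dy.
\]
The right side is convex in $x$, which gives the Hessian bound.

Fix $x$ and $i$. Let $\mathbf E$ be the expectation under the law of $y=x+\sigma g$ reweighted by $\e^{-F(y)}$, and let $R\de\partial_iF(y)-\mathbf E\,\partial_iF(y)$. The gradient of $F$ grows at most linearly, so we may differentiate under the expectation:
\[
\partial_iF_\sigma=\mathbf E\,\partial_iF,\qquad\partial_i^2F_\sigma=\mathbf E\,\partial_i^2F-\mathbf ER^2,\qquad\partial_i^3F_\sigma=\mathbf E\,\partial_i^3F-3\,\mathbf E[R\,\partial_i^2F]+\mathbf ER^3.
\]
The second identity gives $\partial_i^2F_\sigma\le\kappa$. For $r\in\R$, we have $F(y+re_i)\le F(y)+r\,\partial_iF(y)+\kappa r^2/2$. Hence
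\[
\mathbf E\,\e^{-rR}\le\e^{\kappa r^2/2}\exp\big(F_\sigma(x)+r\,\partial_iF_\sigma(x)-F_\sigma(x+re_i)\big)\le\e^{\kappa r^2/2},
\]
where the last step uses the convexity of $F_\sigma$. So $R$ is sub-Gaussian with variance parameter $\kappa$. In particular $\mathbf E|R|\le\sqrt\kappa$ and $\mathbf E|R|^3\le C\kappa^{3/2}$, and the third identity gives the bound on $\partial_i^3F_\sigma$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AS} E.~Akbas and S.~Sra. Boolean small-ball inequalities for discrepancy theory. arXiv:2609.20785, 2026.

\bibitem{And} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 1955.

\bibitem{APZ} B.~Aubin, W.~Perkins and L.~Zdeborov\'a. Storage capacity in symmetric binary perceptrons. \emph{J. Phys. A} 52, 2019.

\bibitem{Bec} J.~Beck. Roth's estimate of the discrepancy of integer sequences is nearly sharp. \emph{Combinatorica} 1, 1981.

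\bibitem{CCSWZ} D.~Cai, X.~Chen, W.~Shu, H.~Wang and G.~Zou. Revisit the partial coloring method: prefix Spencer and sampling. arXiv:2408.13756, 2024.

\bibitem{CH} P.~Carmona and Y.~Hu. Universality in Sherrington--Kirkpatrick's spin glass model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 2006.

\bibitem{Cha} S.~Chatterjee. A simple invariance theorem. arXiv:math/0508213, 2005.

\bibitem{CCK} V.~Chernozhukov, D.~Chetverikov and K.~Kato. Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2017.

\bibitem{Gia} A.~Giannopoulos. On some vector balancing problems. \emph{Studia Math.} 122, 1997.

\bibitem{Glu} E.~D. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. \emph{Math. USSR-Sb.} 64, 1989.

\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M. Samson and P.~Tetali. Displacement convexity of entropy and related inequalities on graphs. \emph{Probab. Theory Related Fields} 160, 2014.

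\bibitem{HKM} P.~Harsha, A.~Klivans and R.~Meka. An invariance principle for polytopes. \emph{J. ACM} 59, 2012.

\bibitem{LS} S.~Litsyn and A.~Shpunt. On the distribution of Boolean function nonlinearity. \emph{SIAM J. Discrete Math.} 23, 2008.

\bibitem{Mar} K.~Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32, 1986.

\bibitem{OV} Y.~Ollivier and C.~Villani. A curved Brunn--Minkowski inequality on the discrete hypercube, or: what is the Ricci curvature of the discrete hypercube? \emph{SIAM J. Discrete Math.} 26, 2012.

\bibitem{Pet} V.~V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 1973.

\bibitem{Rod} F.~Rodier. Asymptotic nonlinearity of Boolean functions. \emph{Des. Codes Cryptogr.} 40, 2006.

\bibitem{Roy} T.~Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48, 2014.

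\bibitem{Sch} K.-U. Schmidt. Nonlinearity measures of random Boolean functions. arXiv:1308.3112, 2013.

\bibitem{Sid} Z.~\v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62, 1967.

\bibitem{Spe} J.~Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.} 289, 1985.

\end{thebibliography}

\end{document}
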